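\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\begin{document}

\title{Rank $\omega_1^{CK}$ without thin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All structures in this paper are countable, all languages are computable, and a structure is called computable if its atomic diagram is. Makkai \cite{M} found an arithmetical structure of Scott rank $\omega_1^{CK}$, and Knight and Millar \cite{K-M} showed that there is a computable one. Here we give a short proof of their theorem. The structure consists of copies of $\mathbb{Z}$, linked by congruences. Its rank is at least $\omega_1^{CK}$ because of the Chinese Remainder Theorem, and at most $\omega_1^{CK}$ because subgroups of $\mathbb{Z}^k$ are finitely generated.

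The earlier proofs depend on a special tree, whose ordinal ranks have a computable bound at each level but no computable bound overall. Knight and Millar obtain such a ``thin'' tree by a stage-by-stage construction followed by Barwise-Kreisel Compactness. They then form Makkai's group tree over it, and calculate back-and-forth relations in terms of tree ranks. (Their other proof starts from Makkai's example.) Calvert, Knight, and Millar \cite{C-K-M} removed the groups by making the tree homogeneous as well as thin. The simplest proof that we know is that of Harrison-Trainor \cite[Theorem 4.11]{HT}, who builds a thin homogeneous tree without compactness.

Our proof needs no special tree. We turn an \emph{arbitrary} infinite computable tree into a structure in which every orbit is computable, and we apply this to the tree given by Kleene's normal form. There is no thinning or homogenizing, no use of the Harrison ordering or of compactness, and no calculation of the back-and-forth relations of the structure.

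We take from Makkai the idea of a structure whose automorphisms are translations of groups and reflect the paths through a tree; see also \cite{Mo} and \cite[Section 3]{K-M}. Coding trees by divisibility conditions is familiar from work on torsion-free Abelian groups, such as \cite{R}, and related ordinal ranks for inverse systems of modules are studied in \cite{C-L}. What we believe to be new is the use of finite generation in place of thinness, together with the congruences that make this possible.

Section 2 passes from trees to groups. Section 3 passes from groups to structures and finishes the proof. Sections 4 and 5 are not needed for the theorem. The rest of this section contains the background on Scott rank.

\subsection{Scott rank}

We use the same definition as \cite{K-M}. Let $\overline{a}$ and $\overline{b}$ be tuples of equal length in a structure $\mathcal{A}$.

\begin{enumerate}
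\item $\overline{a}\equiv^0\overline{b}$ if the two tuples agree on all atomic formulas.
\item For $\beta>0$, $\overline{a}\equiv^\beta\overline{b}$ if, whenever $\gamma<\beta$, each $c$ can be matched with some $d$, and each $d$ with some $c$, so that $\overline{a},c\equiv^\gamma\overline{b},d$.
\end{enumerate}

These relations become finer as $\beta$ increases, and all of them hold between tuples in the same orbit under automorphisms. We write $SR(\overline{a})$ for the least $\beta$ such that the $\equiv^\beta$-class of $\overline{a}$ is its orbit. The \emph{Scott rank} $SR(\mathcal{A})$ is the least ordinal greater than every $SR(\overline{a})$.

A \emph{tree} is a non-empty subset of $\omega^{<\omega}$ closed under initial segments, and a \emph{path} is an infinite branch. In a tree with no path, $rk(\sigma)$ is the least ordinal greater than the ranks of all successors of $\sigma$. We need three textbook facts about computability (see \cite{A-K}, \cite{Sa}).

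\begin{enumerate}
\item[(A)] In a computable tree with no path, the rank of the root is a computable ordinal.
\item[(B)] If $\mathcal{A}$ is a computable structure and $\alpha$ is a computable ordinal, then the relation $\equiv^\alpha$ on $\mathcal{A}$ is hyperarithmetical.
\item[(C)] There is a computable tree in which the set of nodes lying on paths is not hyperarithmetical.
\end{enumerate}

Fact (A) comes from the Kleene-Brouwer ordering, and (B) is effective transfinite recursion on the definition above. For (C), let $X$ be a $\Sigma^1_1$ set that is not hyperarithmetical. Kleene's normal form gives uniformly computable trees $T_e$ such that $T_e$ has a path iff $e\in X$. Join these under a new root.

The following criterion is a form of a well-known one; compare \cite[Proposition 1.2]{K-M}. For completeness we prove it, using a tree of partial isomorphisms as in the proof of Nadel's theorem in \cite[Section 4.1]{HT}.

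\begin{prop}
\label{criterion}
Let $\mathcal{A}$ be a computable structure.
\begin{enumerate}
\item If the orbit of $\overline{a}$ is computable, then $SR(\overline{a})<\omega_1^{CK}$.
\item If the relation ``$a$ and $b$ are in the same orbit'' is not hyperarithmetical, then $SR(\mathcal{A})\geq\omega_1^{CK}$.
\end{enumerate}
\end{prop}
Proof: For 1, fix effective lists of the elements $e_0,e_1,\ldots$ of $\mathcal{A}$ and of the atomic formulas, equalities included. Let $U$ be the tree whose nodes, other than the root, are the (coded) sequences
\[\nu=(\overline{b},(c_0,d_0),\ldots,(c_{m-1},d_{m-1})),\qquad m\geq 0,\]
such that
\begin{itemize}
\item $\overline{b}$ has the same length as $\overline{a}$, but is not in its orbit,
\item $c_{2k}=e_k$ if $2k<m$, and $d_{2k+1}=e_k$ if $2k+1<m$,
\item $\overline{a},\overline{c}$ and $\overline{b},\overline{d}$ agree on those of the first $m$ atomic formulas that use only the first $|\overline{a}|+m$ variables.
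\end{itemize}
Then $U$ is computable. It has no path, since a path would give an automorphism moving $\overline{a}$ out of its orbit. By (A), the rank $\rho$ of the root is computable.

We claim that if $\nu\in U$ and $\overline{a},\overline{c}\equiv^\beta\overline{b},\overline{d}$, then $rk(\nu)\geq\beta$. Indeed, for each $\gamma<\beta$, the definition of $\equiv^\beta$ gives a successor of $\nu$ whose two tuples are related by $\equiv^\gamma$, and by induction this successor has rank at least $\gamma$. Now, for $\overline{b}$ outside the orbit of $\overline{a}$, the node $(\overline{b})$ has rank less than $\rho$, so $\overline{a}\not\equiv^\rho\overline{b}$. Thus $SR(\overline{a})\leq\rho$.

For 2, if $\alpha=SR(\mathcal{A})$, then $a$ and $b$ are in the same orbit iff $a\equiv^\alpha b$. By (B), $\alpha$ is not computable.

\bigskip

Our goal is the main theorem of \cite{K-M}, which is Theorem 1.4 there.

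\begin{thm}[Knight--Millar]
\label{main}
Some computable structure has Scott rank exactly $\omega_1^{CK}$.
\end{thm}

\section{From trees to groups}

Let $T$ be an infinite computable tree. List its nodes effectively, without repetition, as $\sigma_0,\sigma_1,\ldots$, so that each node comes after its proper initial segments. Let $p_0,p_1,\ldots$ be the primes. We give the node $\sigma_j$ an integer unknown $x_j$, and for each pair $i\leq n$ we impose the congruence
\begin{equation}
\sum_{j\leq n,\ \sigma_j\supseteq\sigma_i}x_j\ \equiv\ 0\pmod{p_i^{\,n}}.\tag{$C_{i,n}$}
\end{equation}
Note that $x_i$ itself is one of the terms. Let $G(T)$ be the set of sequences $x\in\mathbb{Z}^\omega$ that satisfy all of these congruences. It is a subgroup of $\mathbb{Z}^\omega$.

\begin{lem}
\label{paths}
The node $\sigma_i$ lies on a path through $T$ iff $x_i\neq 0$ for some $x\in G(T)$.
\end{lem}
Proof: Suppose $x\in G(T)$ and $x_i\neq 0$. Then $x_j\neq 0$ for some proper extension $\sigma_j$ of $\sigma_i$, for otherwise the congruences $(C_{i,n})$ would make $x_i$ divisible by every power of $p_i$. Repeating this step, we get a path through $\sigma_i$.

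Conversely, let $\sigma_{i_0}\subset\sigma_{i_1}\subset\cdots$ be all the nodes of a path, starting with the root, so that $i_0<i_1<\cdots$. We find $x\in G(T)$ that is non-zero at each of them. For $\sigma_j$ off the path, let $x_j=0$. Given $x_{i_0},\ldots,x_{i_{k-1}}$, choose $x_{i_k}\neq 0$ so that
\[x_{i_\ell}+x_{i_{\ell+1}}+\cdots+x_{i_k}\equiv 0\pmod{p_{i_\ell}^{\,i_{k+1}}}\qquad\mbox{for all }\ell\leq k.\]
These conditions prescribe the residues of $x_{i_k}$ modulo powers of $k+1$ distinct primes, so the Chinese Remainder Theorem gives infinitely many choices.

We check $(C_{i,n})$. If $\sigma_i$ is off the path, then so are its extensions, and every term is $0$. If $i=i_\ell$, take $k\geq\ell$ with $i_k\leq n<i_{k+1}$. The sum is then $x_{i_\ell}+\cdots+x_{i_k}$, which is divisible by $p_i^{\,i_{k+1}}$, and hence by $p_i^{\,n}$.

\section{From groups to structures}

\subsection{Constructing $\mathcal{A}(T)$}

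The universe of $\mathcal{A}(T)$ is $\omega\times\mathbb{Z}$. We call $\{n\}\times\mathbb{Z}$ the $n^{th}$ \emph{column}. For each $n$, there is a binary relation $S_n$ and an $(n+1)$-ary relation $R_n$:
\begin{align*}
S_n&=\{((n,z),(n,z+1)): z\in\mathbb{Z}\},\\
R_n&=\{((0,z_0),\ldots,(n,z_n)): (z_0,\ldots,z_n)\mbox{ satisfies }(C_{i,n})\mbox{ for all }i\leq n\}.
\end{align*}
Since $T$ is computable, so is $\mathcal{A}(T)$.

\begin{lem}
\label{aut}
The automorphisms of $\mathcal{A}(T)$ are exactly the maps
\[g_x(n,z)=(n,z+x_n),\qquad x\in G(T).\]
\end{lem}
Proof: A permutation preserves $S_n$ iff it acts on the $n^{th}$ column as a translation. So the permutations preserving every $S_n$ are the maps $g_x$ for $x\in\mathbb{Z}^\omega$. The tuples $(z_0,\ldots,z_n)$ in the definition of $R_n$ form a subgroup of $\mathbb{Z}^{n+1}$, and translation by $(x_0,\ldots,x_n)$ preserves this subgroup iff $(x_0,\ldots,x_n)$ belongs to it. This holds for all $n$ iff $x\in G(T)$.

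\begin{lem}
\label{orbits}
The orbit of each tuple in $\mathcal{A}(T)$ is computable.
\end{lem}
Proof: Given $\overline{a}=((n_1,z_1),\ldots,(n_k,z_k))$, let
\[H=\{(x_{n_1},\ldots,x_{n_k}):x\in G(T)\}.\]
By Lemma \ref{aut}, the orbit of $\overline{a}$ consists of the tuples $((n_1,w_1),\ldots,(n_k,w_k))$ with $\overline{w}-\overline{z}\in H$. Being a subgroup of $\mathbb{Z}^k$, $H$ is finitely generated. Once generators are fixed, membership in $H$ amounts to solvability in integers of a finite system of linear equations, and this is decidable.

\bigskip

The lemma does not say that we can find the generators effectively from $\overline{a}$, and Proposition \ref{criterion} asks for no such uniformity.

\subsection{Proof of Theorem \ref{main}}

Let $T$ be as in (C). By Lemma \ref{orbits} and part 1 of Proposition \ref{criterion}, every tuple in $\mathcal{A}(T)$ has computable rank, so $SR(\mathcal{A}(T))\leq\omega_1^{CK}$. By Lemmas \ref{paths} and \ref{aut},
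\[\sigma_i\mbox{ lies on a path}\iff(\exists z\neq 0)\ (i,0)\mbox{ and }(i,z)\mbox{ are in the same orbit}.\]
The set of such $i$ is not hyperarithmetical, so neither is the relation of being in the same orbit. By part 2 of Proposition \ref{criterion}, $SR(\mathcal{A}(T))\geq\omega_1^{CK}$. This proves Theorem \ref{main}.

\bigskip
\noindent
\textbf{Remark 1}: In \cite{K-M}, a tree is thin if, for each $k\geq 1$, the ordinal ranks at level $k$ have order type at most $\omega\cdot k$. The same bound is present in $\mathbb{Z}^k$ from the start. In a strictly decreasing transfinite sequence of non-zero subgroups, those of a given torsion-free rank have finite, increasing index in the first of them. Hence the sequence has length at most $\omega\cdot k$.

\bigskip
\noindent
\textbf{Remark 2}: The language can be made finite. Let $A$ be the universe of $\mathcal{A}(T)$, and take the disjoint union of $A$, $A^{<\omega}$, and $\omega$. Give it predicates for the three parts, the successor relation on $\omega$, the relation ``$t$ is $s$ followed by $a$'', and the relation ``the $m^{th}$ relation of $\mathcal{A}(T)$ holds of $s$''. The automorphisms of this computable structure are those of $\mathcal{A}(T)$, acting termwise on $A^{<\omega}$ and trivially on $\omega$. So the orbits of tuples are still computable, the orbits in $A$ are unchanged, and Proposition \ref{criterion} again gives rank $\omega_1^{CK}$.

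\section{Categoricity}

Knight and Millar \cite[Section 5]{K-M} note that the computable infinitary theory of their group tree is $\aleph_0$ categorical. Our structures have the same property. We use the standard fact that in a computable structure, for computable $\beta$, each $\equiv^\beta$-class is defined by a computable infinitary formula \cite{A-K}.

\begin{prop}
For any infinite computable tree $T$, every model $\mathcal{B}$ of the computable infinitary theory of $\mathcal{A}(T)$ is isomorphic to $\mathcal{A}(T)$.
\end{prop}
Proof: The tuple $\overline{a}_n=((0,0),\ldots,(n,0))$ has computable rank, so some computable infinitary formula $\varphi_n$ defines its orbit. The theory says that $\varphi_0$ is realized, and that each realization of $\varphi_n$ extends to one of $\varphi_{n+1}$. Choose $b_0,b_1,\ldots$ in $\mathcal{B}$ with $\varphi_n(b_0,\ldots,b_n)$ for all $n$.

The theory also says that the fields of the $S_n$ partition the universe, and that each is a copy of $\mathbb{Z}$ with successor. So we get a bijection preserving each $S_n$ by sending $(n,z)$ to the element $z$ steps from $b_n$ along $S_n$. Any instance of $R_m$ or its negation in $\mathcal{A}(T)$ can be stated as a finitary formula about some $\overline{a}_n$, by counting steps along the columns. The theory says that $\varphi_n$ implies this formula. Hence the bijection is an isomorphism.

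\section{Problems}

Calvert, Knight, and Millar \cite{C-K-M} used thin trees to get a structure of rank $\omega_1^{CK}$ that is also strongly computably approximable, as asked for in \cite[Problem 1]{K-M}. We have not determined whether the present construction gives another example.

\begin{prob}
Can the tree $T$ in (C) be chosen so that for every $\Sigma^1_1$ set $X$, there are uniformly computable structures $\mathcal{B}_e$ that are isomorphic to $\mathcal{A}(T)$ for $e\in X$ and have computable Scott rank for $e\notin X$?
\end{prob}

\end{document}
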